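# Separating bijections between spaces of continuous functions need not be biseparating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer in the negative the question of Araujo, Beckenstein and Narici whether every separating linear bijection $C(X)\to C(Y)$ is biseparating. In ZFC we construct such a bijection with $X$ a power of the real line and $Y$ a zero-dimensional realcompact space. For complex scalars, $X$ can be a compact cube and $Y$ discrete. For real scalars this is impossible: the answer is positive whenever $X$ is locally compact or metrizable. Our examples have dimension $2^{\mathfrak c}$, which we show to be the least possible.

## 1. Introduction

All spaces are Tychonoff. We write $C(X)$ for the space of all continuous scalar functions on $X$, and $\mathfrak c=2^{\aleph_0}$. A linear map $T:C(X)\to C(Y)$ is *separating* if $fg=0$ implies $Tf\cdot Tg=0$. It is *biseparating* if it is bijective and both $T$ and $T^{-1}$ are separating.

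Biseparating maps underlie many theorems of Banach–Stone type. If $X$ and $Y$ are realcompact, a biseparating map $C(X)\to C(Y)$ is a weighted composition with a homeomorphism [ABN1]. Leung [L] proved the corresponding theorem for generalized Lipschitz spaces. The basic question is whether, for scalar functions, the hypothesis on $T^{-1}$ is needed.

**Problem** ([ABN2]; see also the introduction of [AJ]). *Is every separating linear bijection $C(X)\to C(Y)$ biseparating?*

**Known results.** Jarosz [J] gave a positive answer when $X$ and $Y$ are compact. Font and Hernández [FH] and Jeang and Wong [JW] extended this to $C_0$-spaces. Huijsmans and de Pagter [HP] and Koldunov [K] proved the analogue for Banach lattices. Araujo, Beckenstein and Narici [ABN2] solved the Problem positively in several cases, including $Y$ pseudocompact, $Y$ connected, and $X$ zero-dimensional. For Lipschitz and related spaces there are positive results under conditions on the range space [AD, LLW].

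Abramovich and Kitover [AK1, AK2] found counterexamples among general vector lattices, and proved further positive results [AK2, AK3]. Their examples left the Problem for $C(X)$ open.

**New results.** Recall that a *P-space* is a space in which every $G_\delta$ set is open.

**Theorem A.** *Let $X=\mathbb R^{2^{\mathfrak c}}$. For real or complex scalars, there are a zero-dimensional, paracompact, realcompact P-space $Y$ and a separating linear bijection $C(X)\to C(Y)$ that is not biseparating.*

**Theorem B.** *For complex scalars, there is a separating linear bijection $C([0,1]^{2^{\mathfrak c}})\to C(Y)$, where $Y$ is the discrete space of cardinality $\mathfrak c$. It is not biseparating.*

Thus a separating bijection does not force two realcompact spaces to be homeomorphic. The next theorem shows that the size of both examples is optimal, and that Theorem B has no real analogue.

Call a point *tame* if it has neighbourhoods $N_1,N_2,\dots$ such that every continuous function on the space is bounded on some $N_n$. Every point of a first countable, locally compact, Čech-complete or pseudocompact space is tame.

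**Theorem C.** *Let $T:C(X)\to C(Y)$ be a separating linear bijection.*

*(a) For real or complex scalars, if $T$ is not biseparating, then $Y$ has a partition into $\mathfrak c$ nonempty open sets. Hence $\dim C(X)\ge 2^{\mathfrak c}$.*

*(b) For real scalars, if the tame points are dense in $X$, then $T$ is biseparating.*

By (a), $T$ is biseparating if $X$ or $Y$ is separable, if $Y$ is Lindelöf, or if $Y$ has fewer than $\mathfrak c$ components. Special cases of Theorem C overlap with the positive results cited above.

In Theorems A and B it suffices to construct a separating bijection, because $X$ is connected and $Y$ is not. Indeed, if $T^{-1}$ were separating, a splitting of $Y$ would give $C(X)=E_1\oplus E_2$ with $E_1,E_2\neq0$ and $E_1E_2=0$. Writing $1=e_1+e_2$ accordingly, connectedness forces some $e_i=1$, so the other summand is zero.

## 2. Preliminaries

We use the classical fact that a continuous scalar function on a product of separable spaces depends on only countably many coordinates [E, 2.7.12]. In particular, a product of at most $\mathfrak c$ separable spaces carries only $\mathfrak c$ continuous scalar functions.

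Given an ultrafilter, "a.e." means "on a member of the ultrafilter".

A function $f$ is *patched from* a set $M$ of functions if there are finitely many $l_1,\dots,l_q\in M$ with $f(x)\in\{l_1(x),\dots,l_q(x)\}$ for every $x$.

Let $I$ be the power set of $\mathbb R$, and put $H=\mathbb R^I$. The first lemma is the Hewitt–Marczewski–Pondiczery device, in the form used in [EK].

**Lemma 1.** *There is a family $\mathcal J$ of at most $\mathfrak c$ continuous linear maps $J:\mathbb R^{\mathbb N}\to H$ with the following property. For each countable $B\subset I$ there are $J\in\mathcal J$ and a continuous linear $J':H\to\mathbb R^{\mathbb N}$ such that $J'J=\mathrm{id}$ and $(JJ't)_i=t_i$ for all $t\in H$, $i\in B$.*

*Proof.* Take a countable $C\subset\mathbb R$ and a sequence of distinct subsets $C_n\subset C$. Put $(Js)_i=s_n$ if $i\cap C=C_n$, and $(Js)_i=0$ if there is no such $n$. Let $\mathcal J$ consist of all these maps.

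Given $B\subset\{i_1,i_2,\dots\}$ with the $i_n$ distinct, choose a countable $C$ for which the sets $C_n=i_n\cap C$ are distinct. Put $J't=(t_{i_n})_n$. ∎

The second lemma is the test point method of Ferrante and Rackoff [FR].

**Lemma 2.** *Let $A$ be a vector space of real functions on a set $Z$ containing the constants. Let $h_1,\dots,h_q$ be functions on $Z\times\mathbb R^k$ of the form $a(z)+v(t)$, with $a\in A$ and $v$ linear. There is a finite $\Sigma\subset A^k$ such that, for every $(z,t)$, some $\sigma\in\Sigma$ satisfies*
$$\operatorname{sgn}h_r(z,\sigma(z))=\operatorname{sgn}h_r(z,t)\qquad(1\le r\le q).$$

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Write $t=(t',s)$ with $s\in\mathbb R$. Each $h_r$ involving $s$ is a constant multiple of $s-\rho_r(z,t')$, where $\rho_r$ has the same form in $k-1$ variables.

Let $R$ consist of $0$, all $\rho_r\pm1$, and all $(\rho_r+\rho_{r'})/2$, allowing $r=r'$. For each $(z,t',s)$, we can replace $s$ by $\rho(z,t')$ for some $\rho\in R$ without changing any sign. Apply the induction hypothesis to all the functions $h_r(z,t',\rho(z,t'))$, obtaining $\Sigma'$. The maps $z\mapsto(\sigma'(z),\rho(z,\sigma'(z)))$, for $\sigma'\in\Sigma'$ and $\rho\in R$, form the required set. ∎

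## 3. Proof of Theorem A

Scalars are real until the end of this section.

We construct $T$ by transfinite recursion. At each stage, fresh coordinate functions of $X$ are sent to functions missing from the range, and $T$ is then extended to nonlinear functions of these coordinates. The space $Y$ records enough ways of making this extension to keep $T$ injective.

### 3.1. The domain

Put $\theta=\mathfrak c^+$ and $X=H^\theta\cong\mathbb R^{2^{\mathfrak c}}$. We call the components $x_\alpha\in H$ of $x\in X$ its *blocks*. For $\alpha<\theta$ define:

- $E_\alpha$: the continuous functions depending only on the blocks $\beta\le\alpha$;
- $E_{<\alpha}=\bigcup_{\beta<\alpha}E_\beta$, with $E_{<0}$ the constants;
- $V_\alpha$: the linear span of the coordinate functions of block $\alpha$;
- $L_\alpha=E_{<\alpha}\oplus V_\alpha$.

Then $C(X)=\bigcup_{\alpha<\theta}E_\alpha$. We also regard elements of $V_\alpha$ as functions on $H$. Every linear functional on $V_\alpha$ has the form $v\mapsto v(d)$ for some $d\in H$.

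A continuous function with finitely many values on a connected set is constant. Applied to the fibres of coordinate projections, this gives:

$$\text{a continuous function patched from }E_{<\alpha}\text{ belongs to }E_{<\alpha}.\tag{1}$$

### 3.2. Parameters and ultrafilters

Let $\Omega=\mathbb N\times(0,1)^\theta$. For $\omega=(n,(\varepsilon_\beta)_{\beta<\theta})$ write $\omega|\alpha=(n,(\varepsilon_\beta)_{\beta<\alpha})$.

Let $Q_\alpha$ be the set of maps $J\circ s:\Omega\to H$, where $J\in\mathcal J$ and $s:\Omega\to\mathbb R^{\mathbb N}$ is continuous and depends only on $\omega|\alpha$. Then $0\in Q_\alpha$ and $|Q_\alpha|\le\mathfrak c$.

Consider the subsets
$$\{\varepsilon:\ \varepsilon_\alpha<\varphi((\varepsilon_\beta)_{\beta<\alpha})\}$$
of $(0,1)^\theta$, where $\alpha<\theta$ and $\varphi$ is an arbitrary strictly positive function. They have the finite intersection property, since the finitely many constrained coordinates can be chosen in increasing order. Fix an ultrafilter $\mathcal V$ containing them. Each $\varepsilon_\alpha$ tends to $0$ along $\mathcal V$.

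For an ultrafilter $p$ on $\mathbb N$, define an ultrafilter $\mathcal U_p$ on $\Omega$ by
$$W\in\mathcal U_p\iff\{n:\{\varepsilon:(n,\varepsilon)\in W\}\in\mathcal V\}\in p.$$
For every strictly positive function $\varphi$ we then have

$$\varepsilon_\alpha<\varphi(\omega|\alpha)\qquad\mathcal U_p\text{-a.e.}\tag{2}$$

**Lemma 3.** *There is a nonempty set $\Pi$ of at most $\mathfrak c$ ultrafilters on $\mathbb N$ with the following property. If $\alpha<\theta$ and $f\in E_\alpha$ is not patched from $L_\alpha$, there are $p\in\Pi$ and a sequence $(x^n)$ in $X$ such that:*

*(i) the map $\omega=(n,\varepsilon)\mapsto x^n_\beta$ belongs to $Q_\beta$ for every $\beta$, and is zero for all but countably many $\beta$;*

*(ii) $\{n:f(x^n)\ne l(x^n)\}\in p$ for every $l\in L_\alpha$.*

*Proof.* Choose nonempty countable sets $S\subset\theta$ and $B\subset I$ such that $f$ depends only on the coordinates in $S\times B$. Take $J,J'$ from Lemma 1 and put $P=(\mathbb R^{\mathbb N})^S$. Let $\mathbf J:P\to X$ apply $J$ in the blocks belonging to $S$ and put $0$ in the others. Let $\mathbf J':X\to P$ apply $J'$ in the blocks belonging to $S$.

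Then $f\circ\mathbf J\mathbf J'=f$ and $L_\alpha\circ\mathbf J\mathbf J'\subset L_\alpha$. Hence $f\circ\mathbf J$ is not patched from $L_\alpha\circ\mathbf J$.

Let $(z^n)$ be dense in $P$ and put $x^n=\mathbf Jz^n$, so that (i) holds. Coincidence sets of continuous functions are closed. Therefore the sequence $u=(f(x^n))_n$ is not patched from
$$M=\{(l(x^n))_n:l\in L_\alpha\}\subset\mathbb R^{\mathbb N}.$$
This means that the sets $\{n:u_n\neq m_n\}$, $m\in M$, have the finite intersection property. Choose an ultrafilter containing them, the choice depending only on the pair $(u,M)$.

It remains to see that at most $\mathfrak c$ spaces $M$ occur. The contribution of $V_\alpha$ to $M$ has countable dimension, as does the continuous dual of $\mathbb R^{\mathbb N}$. Since $\mathbf J'\mathbf J=\mathrm{id}$, the space $E_\beta\circ\mathbf J$ consists exactly of the continuous functions on $P$ depending only on the blocks in $S\cap[0,\beta]$. So the contribution of $E_\beta$ has the form
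$$\{(b(w^n))_n:b\in C(\mathbb R^{\mathbb N})\}$$
for some sequence $(w^n)$ in $\mathbb R^{\mathbb N}$. Since $S$ has only countably many initial segments, $M$ is determined by countably many real numbers. ∎

### 3.3. The space $Y$

Let $Y$ consist of all
$$y=\big(p,(\tau_\alpha,r_\alpha,j_\alpha)_{\alpha<\theta}\big),\qquad p\in\Pi,\quad \tau_\alpha\in Q_\alpha,\quad r_\alpha,j_\alpha\in\mathbb R,$$
in which all but countably many triples are $(0,0,0)$. Let $y|\alpha$ consist of $p$ and the triples with index less than $\alpha$. For fixed $\alpha$ there are at most $\mathfrak c$ possible values of $y|\alpha$.

Give $Y$ the topology with base $[y]_\alpha=\{y':y'|\alpha=y|\alpha\}$. These sets are clopen and separate points. Since $\theta$ is regular and uncountable, $Y$ is a P-space.

Let $F_\alpha$ be the space of all real functions on $Y$ depending only on $y|\alpha$. Let $F'_\alpha$ be the space of those depending only on $(y|\alpha,r_\alpha)$. Then $F_\alpha\subset F'_\alpha\subset F_{\alpha+1}$, and

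$$\dim F'_\alpha=\dim(F'_\alpha/F_\alpha)=2^{\mathfrak c}.\tag{3}$$

For the lower bound, consider the functions of $r_\alpha$ alone that vanish at $r_\alpha=0$.

**Lemma 4.** *The space $Y$ is paracompact and realcompact, and $C(Y)=\bigcup_{\alpha<\theta}F_\alpha$.*

*Proof.* Given an open cover, choose for each $y$ an ordinal $\rho(y)<\theta$ such that $[y]_{\rho(y)}$ lies in a member of the cover. Let $Y_\beta$ be the set of points whose triples vanish from index $\beta$ on. As $|Y_\beta|\le\mathfrak c$, there is a strictly increasing sequence $(\beta_\nu)_{\nu<\omega_1}$ in $\theta$ with $\rho\le\beta_{\nu+1}$ on $Y_{\beta_\nu}$. Let $\alpha<\theta$ be its supremum.

Given $y$, replace its triples from index $\alpha$ on by zero. The resulting point $\bar y$ has only countably many nonzero triples, so it lies in some $Y_{\beta_\nu}$. Thus $[y]_\alpha\subset[\bar y]_{\rho(\bar y)}$.

Every open cover is therefore refined by a partition $\{[y]_\alpha:y\in Y\}$. In particular $Y$ is paracompact. The level sets of a continuous function form an open cover of the P-space $Y$, so the function lies in some $F_\alpha$. The inclusion $F_\alpha\subset C(Y)$ is clear.

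Finally, $|Y|\le\mathfrak c^+$, and a paracompact space of nonmeasurable cardinality is realcompact, by the Katětov–Shirota theorem [GJ, 15.20]. ∎

### 3.4. The recursion

Start with $T1=1$. At stage $\alpha$ we extend $T$ linearly to $E_\alpha$ and choose points $d_\alpha(y)\in H$ depending only on $y|(\alpha+1)$. These define continuous maps
$$\xi^y_\alpha:\Omega\to H,\qquad \xi^y_\alpha(\omega)=\tau_\alpha(\omega)+\varepsilon_\alpha d_\alpha(y).$$
Write $\xi^y=(\xi^y_\beta)_\beta$. For $f\in E_\alpha$, the function $f\circ\xi^y$ is defined once $d_\beta(y)$ is known for $\beta\le\alpha$. It is continuous and depends only on $\omega|(\alpha+1)$. When $y$ is fixed, "a.e." refers to $\mathcal U_p$, where $p$ is the first entry of $y$.

We maintain three conditions:

- **(R1)** $F_\alpha\subset TE_\alpha\subset F_{\alpha+1}$.
- **(R2)** If $f\in E_\alpha$ and $f\circ\xi^y=0$ a.e., then $Tf(y)=0$.
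- **(R3)** $T$ is injective on $E_\alpha$.

Suppose they hold below $\alpha$. Then $T$ maps $E_{<\alpha}$ injectively into $F_\alpha$, and (R2) holds on $E_{<\alpha}$.

**Step 1: the new coordinates.** We have $\dim V_\alpha=2^{\mathfrak c}$. By (3), we can extend $T$ to a linear bijection
$$T:L_\alpha\to F'_\alpha.\tag{4}$$

In Steps 2 and 3, all choices are made once for each value of $(y|\alpha,\tau_\alpha,r_\alpha)$. In particular they do not depend on $j_\alpha$.

**Step 2: the point $d_\alpha(y)$.** Let $\mathbb R^\Omega/\mathcal U_p$ be the space of real functions on $\Omega$ modulo equality a.e. By (R2) on $E_{<\alpha}$, there is a linear functional $\mu$ on this space with
$$\mu(a\circ\xi^y)=Ta(y)\qquad(a\in E_{<\alpha}).$$
Define $d=d_\alpha(y)$ by
$$v(d)=Tv(y)-\mu(v\circ\tau_\alpha)\qquad(v\in V_\alpha).$$

We check (R2) for $l=a+v\in L_\alpha$. We have $l\circ\xi^y=b+\varepsilon_\alpha v(d)$, where $b=a\circ\xi^y+v\circ\tau_\alpha$ depends only on $\omega|\alpha$. By (2), $\varepsilon_\alpha$ is not a.e. equal to any function of $\omega|\alpha$. So if $l\circ\xi^y=0$ a.e., then $v(d)=0$ and $b=0$ a.e. Hence $Tl(y)=\mu(b)+v(d)=0$.

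**Step 3: the remaining functions.** Let $\bar L\subset\bar E$ be the images of $L_\alpha$ and $E_\alpha$ in $\mathbb R^\Omega/\mathcal U_p$ under $f\mapsto f\circ\xi^y$. Elements of $\bar E$ are represented by continuous functions of $\omega|(\alpha+1)$, so $\dim\bar E\le\mathfrak c$.

By Step 2, $l\circ\xi^y\mapsto Tl(y)$ is a well-defined functional on $\bar L$. Choose linear extensions $(\lambda_j)_{j\in\mathbb R}$ of it to $\bar E$ such that $\bigcap_j\ker\lambda_j\subset\bar L$. For example, take one extension together with its sums with the coordinate functionals of a basis of $\bar E/\bar L$, allowing repetitions. Define
$$Tf(y)=\lambda_{j_\alpha}(f\circ\xi^y)\qquad(f\in E_\alpha).$$

This extends (4), and (R1) and (R2) hold. Varying $j_\alpha$ shows the following.

$$\text{If }f\in E_\alpha\text{ and }Tf=0,\text{ then for each }y\text{ some }l\in L_\alpha\text{ satisfies }(f-l)\circ\xi^y=0\text{ a.e.}\tag{5}$$

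### 3.5. Injectivity

To prove (R3), let $f\in E_\alpha$ satisfy $Tf=0$.

**Claim 1.** *The function $f$ is patched from $L_\alpha$.*

Otherwise take $p$ and $(x^n)$ from Lemma 3. Let $y$ have first entry $p$, with $\tau_\beta(\omega)=x^n_\beta$ and $r_\beta=j_\beta=0$ for all $\beta$. Let $l\in L_\alpha$. For fixed $n$, continuity gives
$$\lim_{\mathcal V}\,(f-l)(\xi^y(n,\varepsilon))=(f-l)(x^n).$$
The right side is nonzero for $p$-almost every $n$. So $(f-l)\circ\xi^y\neq0$ a.e. for every $l\in L_\alpha$, contradicting (5). This proves the claim.

Say $f$ is patched from $l_i=a_i+v_i$, $1\le i\le q$, where $a_i\in E_{<\alpha}$ and $v_i\in V_\alpha$. The $v_i$ involve only finitely many coordinates of block $\alpha$. Denote these by $t\in\mathbb R^k$, with $k\ge1$. Let $z\in Z=H^\alpha$ denote the earlier blocks, and regard $A=E_{<\alpha}$ as a vector lattice of functions on $Z$.

By connectedness of fibres, $f$ depends only on $(z,t)$. By (1),

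$$z\mapsto f(z,\sigma(z))\quad\text{belongs to }A\text{ for every }\sigma\in A^k.\tag{6}$$

Put $\zeta^y=(\xi^y_\beta)_{\beta<\alpha}:\Omega\to Z$. This map depends only on $y|\alpha$, and its value at $\omega$ depends only on $\omega|\alpha$.

**Claim 2.** *Let $y\in Y$, $\sigma\in A^k$, and $l(z,t)=a(z)+v(t)$ with $a\in A$ and $v$ linear. Suppose that for almost every $\omega$, with $z=\zeta^y(\omega)$, the functions $f(z,\cdot)$ and $l(z,\cdot)$ agree on a neighbourhood of $\sigma(z)$. Then $Tl(y)=0$.*

By Lemma 1 there is $\tau\in Q_\alpha$ whose $t$-coordinates equal $\sigma\circ\zeta^y$. Obtain $y'$ from $y$ by replacing $\tau_\alpha$ with $\tau$. Then $\zeta^{y'}=\zeta^y$, and $Tl(y')=Tl(y)$ by (4).

The $t$-coordinates of $\xi^{y'}_\alpha(\omega)$ are $\sigma(\zeta^y(\omega))+\varepsilon_\alpha d'$ for a fixed $d'\in\mathbb R^k$. The radius of the neighbourhood in the hypothesis can be chosen as a function of $\omega|\alpha$. So (2) gives $(f-l)\circ\xi^{y'}=0$ a.e. By (R2), $Tl(y')=Tf(y')=0$, proving the claim.

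For fixed $z$, partition $\mathbb R^k$ into *faces* according to the signs of all the differences $l_i(z,\cdot)-l_j(z,\cdot)$. Each face is convex and open in its affine hull, and its closure is a convex polyhedron. On a face, any two of the $l_i(z,\cdot)$ agree everywhere or nowhere. By connectedness, $f(z,\cdot)$ equals a single $l_i(z,\cdot)$ there. In particular $f(z,\cdot)$ is Lipschitz.

Call $e\in\mathbb R^k$ *generic* if $v_i(e)\ne v_j(e)$ whenever $v_i\ne v_j$. Generic vectors are dense.

**Claim 3.** *For every $z$, the function $f(z,\cdot)$ attains a maximum on $\mathbb R^k$.*

Fix a generic $e$ and put
$$s_0=1+\sum_{v_i\ne v_j}\frac{|a_i-a_j|}{|v_i(e)-v_j(e)|}\in A.$$
On the connected set $\Gamma=\{(z,se):z\in Z,\ s\ge s_0(z)\}$, the functions $l_i$ and $l_j$ never agree if $v_i\neq v_j$. The finitely many relatively closed sets
$$\Gamma_v=\Gamma\cap\bigcup_{i:\,v_i=v}\{f=l_i\}$$
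are therefore disjoint. They cover $\Gamma$, so $\Gamma=\Gamma_v$ for one $v$.

Put $a(z)=f(z,s_0(z)e)-s_0(z)v(e)$. By (6), $a\in A$. Near the point $s_0(z)e$, the function $f(z,\cdot)$ can use only those $l_i(z,\cdot)$ that agree with it at that point. All of these equal $a(z)+v$. Claim 2 now gives $T(a+v)(y)=0$ for every $y$. Since (4) is injective, $v=0$.

Thus $f(z,se)$ stays bounded as $s\to+\infty$, for each $z$ and each generic $e$. By the Lipschitz property, $f(z,t+se)/s\to0$ for all $t,e\in\mathbb R^k$. An affine function on a closed convex polyhedron either attains its maximum or increases linearly along a ray in the polyhedron. Applying this to the closures of the faces proves the claim.

Put $m(z)=\max_t f(z,t)$. By Lemma 2 there is a finite $\Sigma\subset A^k$ such that, for every $z$, every face contains a point $\sigma(z)$ with $\sigma\in\Sigma$. On a face containing a maximum point, $f(z,\cdot)$ is constant. Hence, by (6),
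$$m=\max_{\sigma\in\Sigma}f(\cdot,\sigma(\cdot))\in A.$$

**Claim 4.** $Tm=0$.

For each $z$ choose a maximum point $t_z$. Let $B(z)$ be the set of $i$ such that $l_i(z,t_z)=m(z)$ and $f(z,\cdot)=l_i(z,\cdot)$ on some face that is open in $\mathbb R^k$. We first show that
$$0\in\operatorname{conv}\{v_i:i\in B(z)\}.\tag{7}$$
If not, there is a generic $e$ with $v_i(e)>0$ for all $i\in B(z)$. For small $s>0$ the points $t_z+se$ lie in a single face, which is open because $e$ is generic. On that face $f(z,\cdot)=l_i(z,\cdot)$ for some $i$. By continuity $i\in B(z)$. Then $f(z,t_z+se)>m(z)$, a contradiction.

Now fix $y$. There are only finitely many possible sets $B(z)$, so $B(\zeta^y(\omega))$ is a.e. equal to one set $B$. By (7), choose convex coefficients $c_i$, $i\in B$, with $\sum c_iv_i=0$. Evaluating at the maximum points gives
$$m\circ\zeta^y=\Big(\sum_{i\in B}c_ia_i\Big)\circ\zeta^y\quad\text{a.e.}$$
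Since $\Sigma$ is finite, for each $i\in B$ a single $\sigma\in\Sigma$ satisfies the hypothesis of Claim 2 with $l=l_i$. Hence $Tl_i(y)=0$. By (R2),
$$Tm(y)=T\Big(\sum c_ia_i\Big)(y)=\sum c_i\,Tl_i(y)=0.$$
This proves the claim.

As $T$ is injective on $A=E_{<\alpha}$, we get $m=0$, so $f\le0$. The same argument for $-f$ gives $f=0$. This proves (R3) and completes the recursion.

### 3.6. Conclusion

By (R1), (R3) and Lemma 4, $T:C(X)\to C(Y)$ is a linear bijection. If $fg=0$, then for each $y$ one of $f\circ\xi^y$ and $g\circ\xi^y$ vanishes a.e. By (R2), $Tf(y)\,Tg(y)=0$. So $T$ is separating.

The complexification of $T$ is bijective and also satisfies (R2), so it too is separating. ∎

## 4. Proof of Theorem B

Scalars are complex in this section. The extra freedom comes from the fact that a countable set cannot disconnect a disc.

Let $\kappa=2^{\mathfrak c}$, let $\mathbb D$ be the closed unit disc, and put $K=\mathbb D^\kappa\cong[0,1]^\kappa$. Write $w_\gamma$ for the coordinate functions. Let $x[\delta,t]$ denote $x$ with its coordinate $\delta$ replaced by $t$.

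Let $A_\gamma$ be the space of continuous functions depending only on the coordinates less than $\gamma$. By König's theorem, $\operatorname{cf}\kappa>\mathfrak c$. We have $C(K)=\bigcup_{\gamma<\kappa}A_\gamma$ and $|C(K)|=\kappa$.

### 4.1. Ultrafilters

By Lemma 1, some subset of $\mathbb R^I$ of size $\mathfrak c$ projects onto every countable subproduct. Identify $I$ with $\kappa$, and $\mathbb R$ with $\mathbb D\times\{0,1\}$, as sets. We obtain a set $Q$ of $\mathfrak c$ pairs $(x,\Delta)$, with $x\in K$ and $\Delta\subset\kappa$, such that for every countable $B\subset\kappa$ all possible pairs $(x|B,\Delta\cap B)$ occur.

Fix $(x,\Delta)\in Q$. A *test set* is an open set $\{h\ne a\}$, where $h,a\in C(K)$ and, for some $\delta\in\Delta$:

- $a$ does not depend on the coordinate $\delta$;
- $h$ does not depend on the coordinates in $\Delta\setminus\{\delta\}$;
- $\{t\in\mathbb D:h(x[\delta,t])=h(x)\}$ is nowhere dense.

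Any finitely many test sets have a common point in any open neighbourhood of $x$. To see this, start at $x$ and adjust the relevant coordinates $\delta$ one at a time. When coordinate $\delta$ is varied, each associated $a$ stays constant, while $h$ takes the value $h(x[\delta,t])$. The set of $t$ giving $h=a$ is closed, and it is either nowhere dense or misses $x_\delta$. So an arbitrarily small change puts the point in all test sets associated with $\delta$. A small enough change preserves the earlier open conditions.

Hence there is an ultrafilter $s_{x,\Delta}$ on $K$ containing all neighbourhoods of $x$, all test sets, and all dense open sets. Let $S_0=\{s_{x,\Delta}:(x,\Delta)\in Q\}$.

Fix a free ultrafilter $p$ on $\mathbb N$. Let $S$ consist of the ultrafilters
$$\lim_p s_n=\{W\subset K:\{n:W\in s_n\}\in p\},\qquad s_n\in S_0.$$
Then $S_0\subset S$, $|S|\le\mathfrak c$, and every $s\in S$ contains all dense open sets. Let $P_s$ be the space of continuous functions vanishing $s$-a.e.

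If $c\neq0$ and $a\in A_\gamma$, then $cw_\gamma+a$ has a nowhere dense zero set. Therefore

$$w_\gamma\notin A_\gamma+P_s.\tag{8}$$

Say that $f$ has *type $0$* at $s$ if $f\in P_s$. Say that it has *type $(\gamma,c)$* at $s$ if $c\ne0$ and $f\in cw_\gamma+A_\gamma+P_s$. By (8), a function has at most one type at $s$.

### 4.2. The operator

The space $G=\mathbb C^{\mathbb R}$ has dimension $\kappa$. Write $G=\bigoplus_{\gamma<\kappa}G_\gamma$ with each $\dim G_\gamma=\kappa$, and put $G_{\le\gamma}=\bigoplus_{\beta\le\gamma}G_\beta$. We have $G^S=C(Y)$ for the discrete space $Y=S\times\mathbb R$. List $G^S$ as $(g_\gamma)_{\gamma<\kappa}$, with each element occurring cofinally often.

We define linear maps $\lambda_s:C(K)/P_s\to G$ recursively, and put $Tf=(\lambda_s(f+P_s))_{s\in S}$. Before stage $\gamma$, the map $\lambda_s$ is defined on a subspace of $(A_\gamma+P_s)/P_s$ and takes values in $\bigoplus_{\beta<\gamma}G_\beta$. Initially this subspace is zero, and at limits we take unions. Stage $\gamma$ has two steps.

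1. Extend each $\lambda_s$ to $(A_\gamma+P_s)/P_s$ by mapping a linear complement of its current domain injectively into $G_\gamma$.
2. If $g_\gamma\in(G_{\le\gamma})^S\setminus TA_\gamma$, call $\gamma$ *active* and put $\lambda_s(w_\gamma+P_s)=g_\gamma(s)$ for all $s$. This is possible by (8).

The resulting $T$ is separating, because $fg=0$ implies $f\in P_s$ or $g\in P_s$. Since $\operatorname{cf}\kappa>|S|$, every element of $G^S$ lies in some $(G_{\le\gamma})^S$. Step 2 therefore makes $T$ surjective.

Step 1 never enlarges the kernel of $\lambda_s$. Hence, if $\lambda_s(f+P_s)=0$, then at $s$ the function $f$ has type $0$, or type $(\gamma,c)$ with $\gamma$ active.

### 4.3. Injectivity

Suppose $Tf=0$ and $f\ne0$. Then $f$ has a type at every $s\in S$.

Only finitely many types occur on $S_0$. Otherwise choose $s_n\in S_0$ with distinct types. The type at $\lim_ps_n$ is also the type at $s_n$ for $p$-almost every $n$, which is impossible.

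The points $x$ occurring in $Q$ are dense in $K$, so some type on $S_0$ is nonzero. Let $\gamma$ be the largest index occurring; it is active. There is then a finite set $\Lambda\subset\mathbb C$ such that, for each $s\in S_0$,
$$f=c_sw_\gamma+a_s\quad s\text{-a.e.},\qquad c_s\in\Lambda,\quad a_s\in A_\gamma.$$

Fix $x^0\in K$ and $\delta\ge\gamma$, and put $\varphi(t)=f(x^0[\delta,t])$. Let $\mathcal L$ be the family of affine functions $t\mapsto ct+b$ that agree with $\varphi$ on some nonempty open subset of $\mathbb D$. Here we require $c\in\Lambda$ if $\delta=\gamma$, and $c=0$ if $\delta>\gamma$. Since $\mathbb D$ has a countable base, $\mathcal L$ is countable.

We claim that the closed sets $\{\varphi=l\}$, $l\in\mathcal L$, cover $\mathbb D$. Let $t_0\in\mathbb D$. Choose a countable $B\subset\kappa$ containing $\gamma$ and $\delta$ such that $f$ depends only on the coordinates in $B$. Take $(x,\Delta)\in Q$ with $x|B=x^0[\delta,t_0]|B$ and $\Delta\cap B=\{\delta\}$.

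Put $s=s_{x,\Delta}$ and $h=f-c_sw_\gamma$. The set $\{h\neq a_s\}$ does not belong to $s$, so it is not a test set. The first two conditions for a test set hold, so the closed set $\{t:h(x[\delta,t])=h(x)\}$ has nonempty interior. It contains $t_0$, and on it $\varphi$ agrees with an affine function of the required form. This proves the claim.

Distinct affine functions agree at no more than one point. So the sets $\{\varphi=l\}$ are pairwise disjoint outside a countable set $N$. The set $\mathbb D\setminus N$ is path connected. By Sierpiński's theorem [E, 6.1.27], in any countable cover of $[0,1]$ by disjoint closed sets only one set is nonempty. Therefore one set $\{\varphi=l\}$ contains $\mathbb D\setminus N$, and hence all of $\mathbb D$.

Thus $f$ is independent of every coordinate $\delta>\gamma$, and by continuity $f\in A_{\gamma+1}$. It is affine in coordinate $\gamma$, with slope in $\Lambda$. The slope is continuous on the connected space $K$, so it is constant. Hence $f=cw_\gamma+a$ with $a\in A_\gamma$, and $c\neq0$ by the choice of $\gamma$.

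Now $g_\gamma=Tw_\gamma=-Ta/c\in TA_\gamma$. This contradicts the fact that $\gamma$ is active. ∎

## 5. Proof of Theorem C

Let $T:C(X)\to C(Y)$ be a separating linear bijection, over either field. Write $\operatorname{coz}u=\{u\ne0\}$.

### 5.1. Localization

**Lemma 5.** *For each $y\in Y$ there is an ultrafilter $p_y$ on $X$ such that $Tu(y)=0$ whenever $u=0$ $p_y$-a.e.*

*Proof.* Call a cozero set $U$ *null* if $Tu(y)=0$ whenever $\operatorname{coz}u\subset U$. Let $a,b\ge0$ be continuous.

If $\operatorname{coz}u\subset\operatorname{coz}a\cup\operatorname{coz}b$, then $u=ua/(a+b)+ub/(a+b)$, and both terms are continuous when extended by zero. So finite unions of null sets are null.

Since $T$ is separating, one of $\{a>b\}$ and $\{b>a\}$ is null. Hence, if $\operatorname{coz}a\cap\operatorname{coz}b$ is null, so is $\operatorname{coz}a$ or $\operatorname{coz}b$. The non-null cozero sets therefore have the finite intersection property. Let $p_y$ contain them. ∎

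For bounded $f\in C(X)$ put $\hat f(y)=\lim_{p_y}f$. This function is continuous. It suffices to check this for real $f$. Given $y_0$, choose $u$ with $Tu(y_0)\ne0$. Let $\psi\in C(\mathbb R)$ equal $1$ near $\hat f(y_0)$ and have small support. Then $T(\psi(f)u)$ is nonzero at $y_0$, and hence near $y_0$. By Lemma 5, $\hat f$ takes values in $\operatorname{supp}\psi$ there.

For bounded real $f\in C(X)$ and arbitrary $u\in C(X)$, define
$$R_{f,u}=T(fu)-\hat f\,Tu\in C(Y),\qquad D=\bigcup_{f,u}\operatorname{coz}R_{f,u}.$$

**Lemma 6.** *For every bounded real $f\in C(X)$, the function $\hat f$ is locally constant on the open set $D$.*

*Proof.* First suppose $R_{f,u}(y_0)\ne0$. After translating and scaling $f$, assume $\hat f(y_0)=0$ and $|f|\le1/2$.

Choose $\varphi_1,\varphi_2\in C(\mathbb R)$ such that, for each $0<|t|\le1/2$, one of them is affine near $t$ with slope of modulus at least $1/|t|$. Two sawtooth functions will do, with heights tending to $0$ at $0$ and with disjoint sets of break points accumulating only at $0$.

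If $t=\hat f(y)\neq0$, Lemma 5 gives $R_{\varphi_i(f),u}(y)=\varphi_i'(t)R_{f,u}(y)$ for the appropriate $i$. Therefore
$$|R_{f,u}(y)|\le|\hat f(y)|\,\big(|R_{\varphi_1(f),u}(y)|+|R_{\varphi_2(f),u}(y)|\big).$$
By continuity this inequality fails near $y_0$. So $\hat f=0$ near $y_0$.

For any other bounded real $f'$, we have $R_{f+\eta f',u}(y_0)\neq0$ for small $\eta>0$. Thus $\hat f+\eta\hat{f'}$, and hence $\hat{f'}$, is constant near $y_0$. ∎

**Lemma 7.** *If $y\notin D$ and $|u|\ge\delta$ $p_y$-a.e. for some $\delta>0$, then $Tu(y)\ne0$.*

*Proof.* Since $y\notin D$, we have $T(bv)(y)=\hat b(y)Tv(y)$ for every bounded $b$ and every $v$ in $C(X)$. Suppose $Tu(y)=0$. Every bounded continuous function is a.e. equal to $bu$ for some bounded continuous $b$. So its image vanishes at $y$.

Let $v\in C(X)$ and $b=1/(1+|v|)$. If $\hat b(y)>0$, then $v$ is a.e. equal to a bounded continuous function, so $Tv(y)=0$. If $\hat b(y)=0$, then $Tv(y)=\hat b(y)T(v/b)(y)=0$. This contradicts surjectivity. ∎

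### 5.2. Consequences of a non-separating inverse

Suppose $T$ is not biseparating. Choose $u,v$ with $Tu\cdot Tv=0$ and a point $x_0\in\operatorname{coz}(uv)$. Scale so that $u(x_0)=v(x_0)=1$. Let $f$ be any continuous real function with

$$f(x_0)=0,\qquad \min\{1,|u-1|+|v-1|\}\le f\le1.\tag{9}$$

By Lemma 7, $\{\hat f<1\}\subset D$. By Lemma 6, the sets $Y_t=\{\hat f=t\}$, $0\le t\le\frac12$, are open. Together with $\{\hat f>\frac12\}$, they partition $Y$ into open sets, some possibly empty.

The set $\{f=0\}$ is not open. Otherwise its indicator $e$ is continuous and nonzero. At a point $y$ with $Te(y)\ne0$ we would have $u=e=v$ a.e., so $Tu(y)\,Tv(y)=Te(y)^2\neq0$.

Thus $\{f=0\}$ has a boundary point. Continuous functions are bounded near that point, so

$$\text{no continuous real function dominates }1/f\text{ on }\{0<f<\eta\},\text{ for any }\eta>0.\tag{10}$$

Now let $O\subset(0,\frac12)$ be open and $\varphi:O\to\mathbb R$ continuous. For $t\in O$ choose $\varphi_t\in C(\mathbb R)$ agreeing with $\varphi$ near $t$. Define $g=T(\varphi_t(f))$ on $Y_t$ for $t\in O$, and $g=0$ elsewhere. This function is continuous, because the partition is open. Put $z_\varphi=T^{-1}g$. By Lemma 5:

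$$\text{if }\hat f(y)\in O\text{ and }b\in C(X)\text{ is }p_y\text{-a.e. a constant multiple of }\varphi(f)-z_\varphi,\text{ then }Tb(y)=0.\tag{11}$$

### 5.3. Proof of (a)

Suppose fewer than $\mathfrak c$ of the sets $Y_t$ are nonempty. Take $O=(0,\frac12)$ and $\varphi(t)=1/t$.

Fix $t\in O$. Every interval contains $\mathfrak c$ disjoint Cantor sets, so there are Cantor sets in $(0,t)$ and $(t,\frac12)$ that miss $\hat f(Y)$. Using their Cantor functions, we obtain $\psi\in C(\mathbb R)$ with compact support in $O$ and $\psi(t)=1$ that is locally constant at every point of $\hat f(Y)$.

The function $b=\psi(f)(1/f-z_\varphi)$, extended by zero, is continuous. If $\hat f(y)\in O$, then $Tb(y)=0$ by (11). Otherwise $b=0$ a.e., and again $Tb(y)=0$. Hence $b=0$, so $z_\varphi=1/f$ on $\{f=t\}$. Since $t\in O$ was arbitrary, $|z_\varphi|$ contradicts (10).

So $Y$ has a partition into $\mathfrak c$ nonempty open sets. The functions constant on its members form a subspace of $C(Y)$ of dimension $2^{\mathfrak c}$. ∎

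### 5.4. Proof of (b)

Now the scalars are real, and we may choose $x_0$ tame, with neighbourhoods $N_n$. Choose continuous $f_n:X\to[0,1]$ with $f_n(x_0)=0$ and $f_n=1$ outside $N_n$. In (9), arrange also that $f\ge\sum_{n\ge1}2^{-n}f_n$. Then every continuous function is bounded on $\{f<\eta\}$ for some $\eta>0$.

Let $\frac12\ge t_1>t_2>\cdots\to0$, and put $O=\bigcup_n(t_{n+1},t_n)$. Let $\varphi:O\to\mathbb R$ be continuous and tend to $-\infty$ at every $t_n$. Define
$$b_n=(\varphi(f)-z_\varphi)^+\ \text{ on }\{t_{n+1}<f<t_n\},\qquad b_n=0\ \text{ elsewhere}.$$
For large $n$, the function $z_\varphi$ is bounded on $\{f\le t_n\}$. Then $b_n$ vanishes outside $f^{-1}(C_n)$ for some compact $C_n\subset(t_{n+1},t_n)$, so it is continuous.

If $\hat f(y)\notin C_n$, then $b_n=0$ a.e. If $\hat f(y)\in C_n$, then $b_n$ is a.e. equal to $0$ or to $\varphi(f)-z_\varphi$. By Lemma 5 and (11), $Tb_n=0$, so $b_n=0$. Therefore
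$$z_\varphi\ge\varphi(f)\quad\text{on }f^{-1}(O)\cap\{f<\eta\},\ \text{ for some }\eta>0.$$

Apply this to the two sequences $t_n=4^{-n}$ and $t_n=2\cdot4^{-n}$. Choose the corresponding functions $\varphi$ and $\tilde\varphi$ by modifying $1/t$ only in small neighbourhoods of the respective points $t_n$, all these neighbourhoods being pairwise disjoint. For every small $t>0$, at least one of $\varphi(t)$ and $\tilde\varphi(t)$ is then defined and equals $1/t$.

Hence $\max\{z_\varphi,z_{\tilde\varphi}\}\ge1/f$ on $\{0<f<\eta\}$ for some $\eta>0$. This contradicts (10). ∎

## 6. Concluding remarks

There are also counterexamples with the same domain and range. Take $T:C(X)\to C(Y)$ from Theorem A. Let $W$ be the topological sum of spaces $W_n$, $n\in\mathbb Z$, where $W_n=X$ for $n\le0$ and $W_n=Y$ for $n>0$. Shift $C(W)=\prod_nC(W_n)$ one place to the right, using $T$ between places $0$ and $1$. This is a separating linear automorphism of $C(W)$ whose inverse is not separating.

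We do not decide whether Theorem C(b) holds for complex scalars when $X$ is a nonseparable metric space. Nor do we settle the analogous problem for generalized Lipschitz spaces on arbitrary complete metric spaces.
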